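\documentclass[reprint,aps,pre,floatfix]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eqref}[1]{Eq.~(\ref{#1})}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nn}{\nonumber}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{Nyquist and Callen-Welton theorems, Planck factor included, from the detailed balance of a single anharmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One quantum anharmonic oscillator is connected to a passive impedance whose noise is Gaussian and has an unknown spectrum. We prove that the Joule heat equals the power supplied by the noise at every frequency if and only if the spectrum is given by the quantum Nyquist formula at some temperature. This balance is also equivalent to zero entropy production, to time-reversal invariance, and to the Callen-Welton relation for the anharmonic oscillator itself. No Gibbs distribution or temperature is assumed, the oscillator is not tuned, and the quality factor is finite. The anharmonic potential can be any non-constant Fourier transform of a measure that obeys an explicit stability bound. For an overdamped Josephson loop this bound is just the absence of hysteresis.
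\end{abstract}

\maketitle

\section{Introduction}

The Nyquist theorem~\cite{Nyquist} and the Callen-Welton fluctuation-dissipation theorem (FDT)~\cite{Callen} are normally derived from the Gibbs distribution. Mishonov, Dimitrova and Varonov~\cite{MDV} gave a particularly short derivation of this kind. They attach a harmonic resonator to the resistor, let its quality factor tend to infinity, and require its mean energy to be $\frac12\hbar\omega_0\coth(\hbar\omega_0/2k_\mathrm{B}T)$. The Planck factor is thus an input, and each resonator tests only one frequency.

For a harmonic oscillator some such input is unavoidable because, as Ehrenfest pointed out, a linear resonator is in balance with any spectrum~\cite{Ehrenfest}. Accordingly, the recent necessary and sufficient form of the classical linear theorem prescribes the stationary covariance~\cite{Hanke}. Van Vleck and Boyer showed that classical nonlinear oscillators, weakly coupled to radiation, favor the Rayleigh-Jeans spectrum~\cite{VanVleck,Boyer}. The general quantum converses of the FDT use a whole family of probes: stability under all local perturbations~\cite{HKT}, or equilibrium with all weakly coupled systems~\cite{KFGV,FHR}. Strict positivity of the entropy production is known for particular models of reservoirs out of mutual equilibrium and for generic small interactions~\cite{AS,JP07}; see the review~\cite{DJP}. For the quantum anharmonic oscillator, return to equilibrium~\cite{Maassen,MB} and the FDT~\cite{HH} have been studied with a bath that is thermal from the start.

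Our purpose is to show that one fixed anharmonic oscillator replaces both the family of probes and the Gibbs distribution. If it exchanges no net power with the impedance at any frequency, then a temperature exists and the Nyquist formula holds at all frequencies. The proof is exact in the damping and in the anharmonicity. To our knowledge no converse of this kind was known.

Sections~\ref{Sec:Noise} and \ref{Sec:Circuit} describe the noise and the circuit in electric variables, and Sec.~\ref{Sec:Balance} gives the power exchanged at each frequency. In Sec.~\ref{Sec:Entropy} we show that balance of this power forces the outgoing noise to have all the statistics of the incoming one. Causality then leads to the Nyquist theorem in Sec.~\ref{Sec:Nyquist}, and the FDT follows in Sec.~\ref{Sec:FDT}. The complete theorem is stated for a general degree of freedom in Sec.~\ref{Sec:General}.

\section{Spectral densities of the quantum noise}
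\label{Sec:Noise}

We set $\hbar=k_\mathrm{B}=1$ and use the time dependence $\e^{-\im\omega t}$. As in Ref.~\cite{MDV}, $(A^2)_f$ is the symmetrized spectral density folded onto positive frequencies, so that $(\delta A)^2=\int_0^\infty (A^2)_f\,\ud\omega/2\pi$.

An inductance $L$ and a capacitor $C$ are connected in series with an impedance $Z(\omega)$, which has resistance $R(\omega)=\Re Z(\omega)$ and a random electromotive force $\cE$. In this linear circuit the charge is $Q_0=\alpha\cE$, where
\be
\alpha(\omega)=\frac1{1/C-L\omega^2-\im\omega Z(\omega)}
=\int_0^\infty\alpha(t)\e^{\im\omega t}\ud t
\ee
and $\alpha''\equiv\Im\alpha=\omega R|\alpha|^2$. The noise is stationary, centered and Gaussian. We write its unknown spectrum as
\be
(\cE^2)_f=4R(\omega)\,\omega\left[n(\omega)+\tfrac12\right],
\label{defn}
\ee
which merely defines $n(\omega)$. The commutator of a linear system does not depend on its state~\cite{FLO}:
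\begin{align}
&[Q_0(t),Q_0(t')]=-\im\alpha_-(t-t'),\label{comm}\\
&\alpha_-(t)\equiv\alpha(t)-\alpha(-t)
=\frac{\im}{\pi}\int_{-\infty}^{\infty}\alpha''(\omega)\e^{-\im\omega t}\ud\omega .\nn
\end{align}
Therefore
\begin{align}
&\langle Q_0(t)Q_0(t')\rangle=\int_{-\infty}^\infty w(\omega)\e^{-\im\omega(t-t')}\ud\omega,\\
&w(\omega)=\frac{\alpha''(n+1)}{\pi},\quad w(-\omega)=\frac{\alpha''n}{\pi}\quad(\omega>0).\nn
\end{align}
It is convenient to use the odd function
\be
k(\omega)=\ln\frac{w(\omega)}{w(-\omega)},
\label{defk}
\ee
equal to $\ln(1+1/n)$ for $\omega>0$. The Planck distribution corresponds to $k=\omega/T$. We make two assumptions.

\textbf{(A)} The kernel $\alpha(t)$ is real, integrable and zero for $t<0$, and $\alpha''(\omega)>0$ for almost every (a.e.) $\omega>0$.

\textbf{(B)} The function $n$ is measurable and positive. On $(0,\infty)$, $(2n+1)\alpha''$ is bounded and integrable, while $k\alpha''$ is bounded and tends to zero as $\omega\to0$.

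Since $nk\le1$, both $w$ and $kw$ are then bounded on the whole axis. For an ordinary resistor (A) holds, and (B) admits every measurable $n$ with $c_1\e^{-c_2\omega}\le n\le c_3(1+1/\omega)$ for some positive constants.

We represent the noise in the standard way~\cite{AW} on the symmetric Fock space over $\hh=L^2(\mathbb{R},w\,\ud\omega)$:
\be
Q_0(t)=a^\dagger(e_t)+a(e_t),\qquad e_t(\omega)=\e^{\im\omega t}.
\ee
Averages are taken in the Fock vacuum $\Omega$, which represents the noisy state. Scalar products are antilinear in the first argument. Let $H$ and $K$ multiply an $m$-particle kernel $\Psi_m(\omega_1,\dots,\omega_m)$ by $\sum_j\omega_j$ and by $\sum_jk(\omega_j)$, respectively. Then $Q_0(t)=\e^{\im Ht}Q_0(0)\e^{-\im Ht}$.

Let $\cM$ be the von Neumann algebra generated by all $\e^{\im\lambda Q_0(t)}$. It contains $\exp\im[a^\dagger(\psi)+a(\psi)]$ whenever $\psi(-\omega)=\overline{\psi(\omega)}$. We need the following known facts~\cite{AW,EO}. The vector $\Omega$ is cyclic and separating for $\cM$. The Tomita operator, i.e., the closure of $A\Omega\mapsto A^\dagger\Omega$ for $A\in\cM$, acts as
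\be
\Psi_m(\omega_1,\dots,\omega_m)\mapsto\overline{\Psi_m(-\omega_1,\dots,-\omega_m)},
\label{Tomita}
\ee
and its modular operator is $\e^{-K}$. These facts hold for every $n$ and involve no temperature.

\section{Anharmonic LRC circuit with finite quality factor}
\label{Sec:Circuit}

Now let the energy of the capacitor be $Q^2/2C+V(Q)$, and put $F=V'$. The quantum Langevin equation~\cite{FLO} reads
\be
Q(t)=Q_0(t)-\int_0^\infty\alpha(\tau)F(Q(t-\tau))\,\ud\tau .
\label{Langevin}
\ee
We take the class of potentials used in Refs.~\cite{Maassen,MB}, with an explicit stability bound.

\textbf{(C)} The potential $V(Q)=\int\e^{\im\lambda Q}\ud\nu(\lambda)$ is real and not constant, $\nu$ is a finite complex measure, and
\be
\rho\equiv m_2\int_0^\infty|\alpha(t)|\,\ud t<1,\qquad m_2\equiv\int\lambda^2\,\ud|\nu| .
\ee

For example, take a constant resistance and $V=-E\cos(\lambda Q-\theta)$, and let $\mathcal{Q}=\sqrt{L/C}/R$ be the quality factor. Then $\rho=CE\lambda^2$ for $\mathcal{Q}\le\frac12$. For larger $\mathcal{Q}$ this value is multiplied by $\coth\big(\pi/2\sqrt{4\mathcal{Q}^2-1}\big)$. The dual circuit is a superconducting loop with a shunted Josephson junction. There $CE\lambda^2$ becomes the screening parameter $\beta_L$, and $\beta_L<1$ is the whole non-hysteretic regime.

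For self-adjoint $A$ and bounded self-adjoint $B$, Duhamel's formula gives $\|\e^{\im\lambda(A+B)}-\e^{\im\lambda A}\|\le|\lambda|\|B\|$. Hence
\be
\|F(A+B)-F(A)\|\le m_2\|B\| .
\label{Lip}
\ee
Thus \Eqref{Langevin} is a contraction, with constant $\rho$, for $Q-Q_0$ in the space of bounded, norm-continuous functions of $t$ with self-adjoint values. It has exactly one solution there. The iterates lie in $\cM$, so $Q(t)-Q_0(t)\in\cM$. Uniqueness gives $Q(t)=\e^{\im Ht}Q(0)\e^{-\im Ht}$.

As in input-output theory~\cite{GC}, we introduce the outgoing field
\be
Q_\out(t)=Q_0(t)-\int_{-\infty}^\infty\alpha_-(t-t')F(Q(t'))\,\ud t'.
\label{Qout}
\ee
In terms of it the charge obeys the advanced equation
\be
Q(t)=Q_\out(t)-\int_0^\infty\alpha(\tau)F(Q(t+\tau))\,\ud\tau ,
\label{advanced}
\ee
which is again a contraction. In frequency representation $Q_\out=\overline{\alpha}\,\cE_\out$, where $\cE_\out=\cE-2RI$ and $I=\dot Q$. If the resistor is a transmission line, $\cE_\out$ describes the reflected wave.

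\subsection{Switching on the anharmonicity}

Let $U(t)\in\cM$ solve $\im\dot U=V(Q_0(t))U$ with $U(0)=1$, and put $\tilde Q(t)=U^\dagger(t)Q_0(t)U(t)$. Let $b$ be either $a(\psi)$ or a real linear combination of the fields $Q_0$, so that $c(t)=[b,Q_0(t)]$ is a number. The Weyl relations show that $V(Q_0(t))$ preserves the domain of $b$, and that $[b,V(Q_0(t))]=c(t)F(Q_0(t))$ is bounded. The Dyson series therefore converges in the graph norm of $b$, and for $U=U(\cT)$
\be
U^\dagger b\,U=b-\im\int_0^\cT c(t)F(\tilde Q(t))\,\ud t .
\label{shift}
\ee

Taking $b=Q_0(\cT)$ shows that $\tilde Q$ solves \Eqref{Langevin} with the force switched off at negative times. The distance $d(t)=\|\tilde Q(t)-Q(t)\|$ is bounded and satisfies
\be
d(t)\le m_2\!\int_0^t\!|\alpha(\tau)|\,d(t-\tau)\,\ud\tau+\|F\|_\infty\!\int_t^\infty\!|\alpha(\tau)|\,\ud\tau .
\ee
Hence $\limsup d\le\rho\limsup d$, and $d(t)\to0$ as $t\to\infty$.

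For a finite list $g$ of real numbers $g_j$ and times $t_j$, define
\be
Q_0(g)=\sum_jg_jQ_0(t_j),\qquad W(g)=\e^{\im Q_0(g)},
\ee
and define $Q_\out(g)$ and $W_\out(g)$ in the same way. Let $g_t$ be the list with all times shifted by $t$. Compare \Eqref{shift} for $b=Q_0(g_t)$ with \Eqref{Qout}. Since $d\to0$ and $\alpha_-$ is integrable,
\be
\|U^\dagger W(g_t)U-W_\out(g_t)\|\to0\quad\text{as }\min(t,\cT-t)\to\infty .
\label{scatter}
\ee
Also $W_\out(g)=\e^{-\im Ht}W_\out(g_t)\e^{\im Ht}$. So the $W_\out(g)$ obey the same Weyl relations as the $W(g)$, and $Q_\out$ has the commutator (\ref{comm}).

\section{Relations between the spectral densities. Detailed balance}
\label{Sec:Balance}

The net power delivered to the impedance per unit frequency interval is the Joule heat minus the power supplied by the noise:
\be
P(\omega)=R\,(I^2)_f-\Re(\cE I)_f=\frac{(\cE_\out^2)_f-(\cE^2)_f}{4R}.
\ee
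Equivalently, $P=\omega(n_\out-n)$, where $n_\out$ is defined by $(Q_\out^2)_f=2\alpha''(2n_\out+1)$. By \emph{detailed balance} we mean
\be
P(\omega)=0\quad\text{for a.e. }\omega>0 .
\label{DB}
\ee
This condition involves only second moments.

To compute $P$, consider the bounded operator $X=F(Q(0))\in\cM$. Let $X_m$ be the $m$-particle kernel of $X\Omega$. Since $X$ is self-adjoint, \Eqref{Tomita} gives
\be
X_m(-\omega_1,\dots,-\omega_m)=\overline{X_m(\omega_1,\dots,\omega_m)}.
\label{real}
\ee
The spectral measure of $H$ in the vector $X\Omega$ consists of an atom $X_0^2$ at zero and the integrable density
\be
s(\omega)=\sum_{m\ge1}\int|X_m|^2\,\delta\Big(\omega-\sum_j\omega_j\Big)\prod_jw(\omega_j)\,\ud\omega_j .
\label{s}
\ee
From \Eqref{Qout},
\be
Q_\out(0)\Omega=e_0+2\im\alpha''(H)X\Omega ,
\label{outvec}
\ee
so the spectral density of the outgoing field is
\be
w_\out=w+4\alpha''^2s-4\alpha''w\,\Im X_1 .
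\label{wout}
\ee
The two fields have the same commutator, so $w_\out-w$ is even. As $\alpha''$ and $\Im X_1$ are odd and $w(\omega)-w(-\omega)=\alpha''/\pi$, this means
\be
\Im X_1(\omega)=\pi[s(\omega)-s(-\omega)] .
\label{optical}
\ee
Substitution in \Eqref{wout}, with $n_\out-n=\pi(w_\out-w)/\alpha''$, gives
\be
P(\omega)=4\pi\omega\alpha''\left[(n+1)\,s(-\omega)-n\,s(\omega)\right].
\label{power}
\ee
This has the form of emission minus absorption, and it is exact.

For the Planck distribution, $w(-\omega)=\e^{-\omega/T}w(\omega)$. Equations (\ref{real}) and (\ref{s}) then give $s(-\omega)=\e^{-\omega/T}s(\omega)$, and so $P=0$. The next two sections prove the converse.

\section{Entropy production and the outgoing statistics}
\label{Sec:Entropy}

Assigning the temperature $\omega/k(\omega)$ to each frequency, we define the entropy production by the Clausius integral
\be
\Sigma=\int_0^\infty\frac{k(\omega)}{\omega}P(\omega)\frac{\ud\omega}{2\pi}
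=2\pi\int_{-\infty}^\infty k(\omega)w(\omega)s(-\omega)\,\ud\omega .
\label{Sigma}
\ee
It converges absolutely because $kw$ is bounded. Detailed balance implies $\Sigma=0$.

\subsection{Rate of the relative entropy}

We first identify $\Sigma$ with a rate of relative entropy, in the spirit of Refs.~\cite{PW,JP01}. For a unitary $U\in\cM$, the relative modular operator that enters Araki's relative entropy of $U\Omega$ with respect to $\Omega$ is again $\e^{-K}$. This entropy is therefore $\mathcal{D}=(U\Omega,KU\Omega)$. We use one consequence of its monotonicity~\cite{OP}: for every bounded self-adjoint element $A$ of the algebra,
\be
(U\Omega,AU\Omega)\le\mathcal{D}+\ln\langle\e^A\rangle .
\label{variational}
\ee

Let $U=U(\cT)$. Equation (\ref{shift}) with $b=a(\psi)$ gives
\begin{align}
&a(\psi)U\Omega=-\im U\int\overline{\psi(\omega)}\,\Phi(\omega)\,w(\omega)\,\ud\omega,\\
&\Phi(\omega)=\int_0^\cT\e^{\im\omega t}F(\tilde Q(t))\Omega\,\ud t .\nn
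\end{align}
Thus the density of Fock particles of frequency $\omega$ in $U\Omega$ is $w\|\Phi\|^2$, and
\be
\mathcal{D}=\int_{-\infty}^\infty k(\omega)w(\omega)\|\Phi(\omega)\|^2\ud\omega .
\label{D}
\ee
By Plancherel's theorem $\int\|\Phi\|^2\ud\omega\le2\pi\|F\|_\infty^2\cT$, so this integral converges absolutely.

Replace $\tilde Q$ by $Q$ in $\Phi$. The squared $L^2$ norm of the change is at most $2\pi m_2^2\int_0^\cT d^2\,\ud t=o(\cT)$, so \Eqref{D} changes by $o(\cT)$. After the replacement
\be
\frac{\|\Phi(\omega)\|^2}{2\pi\cT}=X_0^2\,\delta_\cT(\omega)+\int\delta_\cT(\omega+\omega')s(\omega')\,\ud\omega',
\ee
where $\delta_\cT(\omega)=|\int_0^\cT\e^{\im\omega t}\ud t|^2/2\pi\cT$ is the Fej\'er kernel. The second term converges to $s(-\omega)$ in $L^1$. The first contributes $2X_0^2\int_0^\infty k\alpha''\delta_\cT\,\ud\omega$ to $\mathcal{D}/\cT$, which tends to zero by (B). Hence
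\be
\lim_{\cT\to\infty}\mathcal{D}/\cT=\Sigma\ge0 .
\label{rate}
\ee

\subsection{Characteristic function of the outgoing noise}

We now show that $\Sigma$ controls the whole outgoing state. The fields at different times do not commute. We remove this obstacle as in a joint measurement~\cite{AK}, by adding an independent time-reversed copy:
\be
Y(t)=\sum_jg_j\left[Q_0(t+t_j)\otimes1+1\otimes Q_0(-t-t_j)\right].
\ee
The commutator (\ref{comm}) is odd in time, so all the $Y(t)$ commute. In the state $\Omega\otimes\Omega$ they form a classical stationary Gaussian process with spectral density
\be
\Big|\sum_jg_j\e^{\im\omega t_j}\Big|^2[w(\omega)+w(-\omega)]\le B ,
\ee
where the constant $B=B(g)$ is finite by (B). Its covariance operator on $L^2[0,\cT]$ has norm at most $2\pi B$.

For real $\eta$ and $\vartheta$, the observable
\be
A=\eta\int_0^\cT\cos[Y(t)+\vartheta]\,\ud t
\ee
is a function of $Y\in L^2[0,\cT]$ with Lipschitz constant $\ell=|\eta|\sqrt\cT$. For a Gaussian measure with covariance operator $\Gamma$, the concentration inequality~\cite{Ledoux} states that $\ln\langle\e^{A-\langle A\rangle}\rangle\le\frac12\|\Gamma\|\ell^2$. Here the right side is at most $\pi B\eta^2\cT$.

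Apply \Eqref{variational} in the algebra $\cM\otimes\cM$ with the unitary $U\otimes1$, for which $\mathcal{D}$ is unchanged. Write $G=\langle W(g)\rangle>0$ and $G_\out=\langle W_\out(g)\rangle$. The average of $\e^{\im Y(t)}$ is $G^2$ in the reference state and $G\langle U^\dagger W(g_t)U\rangle$ in the perturbed one. Dividing by $\cT$ and using Eqs.~(\ref{scatter}) and (\ref{rate}), we obtain
\be
\eta\,G\,\Re\big[\e^{\im\vartheta}(G_\out-G)\big]\le\Sigma+\pi B\eta^2 .
\ee
Optimization over $\eta$ and $\vartheta$ gives, for every $g$,
\be
\Sigma\ge\frac{G^2}{4\pi B}\,|G_\out-G|^2 .
\label{Htheorem}
\ee
In particular, if $\Sigma=0$ the outgoing noise is Gaussian and has the same state as the incoming noise.

\section{Conservation law and causality. Nyquist theorem}
\label{Sec:Nyquist}

\subsection{An additive conserved quantity}

Suppose $\Sigma=0$. The families $W(g)$ and $W_\out(g)$ then have the same Weyl relations and the same averages. Hence
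\be
S\,W(g)\Omega=W_\out(g)\Omega
\label{S}
\ee
defines an isometry $S$ with $S\Omega=\Omega$, which commutes with $\e^{\im Ht}$.

The algebra $\cM_\out\subset\cM$ generated by the $W_\out(g)$ is all of $\cM$. Indeed, iteration of \Eqref{advanced} shows that $Q(t)-Q_\out(t)$, and hence $F(Q(t))$, belong to $\cM_\out$. By \Eqref{Qout} so does $Q_0(t)-Q_\out(t)$, and therefore $\e^{\im\lambda Q_0(t)}\in\cM_\out$.

Consequently $S$ is unitary, $SQ_0(t)S^\dagger=Q_\out(t)$, and $S\cM S^\dagger=\cM$. Such a unitary, fixing $\Omega$, commutes with the Tomita operator and hence with $K$.

The one-particle vector $e_0=Q_0(0)\Omega$ satisfies $\e^{\im rK}e_0=\e^{\im rk(H)}e_0$ for all real $r$. Since $S$ commutes with $H$ and $K$, the same holds for $Se_0=Q_\out(0)\Omega$. Insert \Eqref{outvec}, let $r$ run over the rationals, and recall that $\alpha''\ne0$ a.e. For every $m\ge2$ this gives
\be
\Big[k\Big(\sum_{j=1}^m\omega_j\Big)-\sum_{j=1}^mk(\omega_j)\Big]X_m(\omega_1,\dots,\omega_m)=0\quad\text{a.e.}
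\label{selection}
\ee
So $k$ is conserved in every frequency conversion that actually occurs. It remains to show that enough conversions occur. The arguments of the next two subsections do not use $\Sigma=0$.

\subsection{Each kernel is zero or almost nowhere zero}

For $\psi\in\hh$ let $c_\psi(t)=(\psi,e_t)$ and $\|c_\psi\|_-=\sup_{t\le0}|c_\psi(t)|$. The unitary $D=\exp\epsilon[a^\dagger(\psi)-a(\psi)]$ shifts the source:
\be
D^\dagger Q_0(t)D=Q_0(t)+2\epsilon\,\Re c_\psi(t).
\label{displace}
\ee
Equation (\ref{Langevin}) is causal, so it is also a contraction on the half-line $t\le0$. With \Eqref{Lip} this gives
\be
\|[X,D]\|=\|D^\dagger XD-X\|\le2|\epsilon|\Lambda\|c_\psi\|_- ,
\ee
where $\Lambda=m_2/(1-\rho)$.

Take an $(m-1)$-particle vector $\Psi$ and differentiate $(\Psi,[X,D]\Omega)$ at $\epsilon=0$, once for $\psi$ and once for $\im\psi$. Dividing the second result by $\im$ and subtracting leaves $2(a^\dagger(\psi)\Psi,X\Omega)$. Therefore the function $u_\Psi(\omega)=\sqrt m\,(\Psi,X_m(\omega,\cdot))$ satisfies
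\be
\Big|\int\overline{\psi}\,u_\Psi\,w\,\ud\omega\Big|\le2\Lambda\|\Psi\|\,\|c_\psi\|_- .
\ee
The functions $c_\psi$ are continuous and vanish at infinity. By the Hahn-Banach and Riesz representation theorems, the integral on the left equals $\int c_\psi\,\ud\mu_\Psi$ for a complex measure $\mu_\Psi$ on $t\le0$ with total variation at most $2\Lambda\|\Psi\|$. As $\psi$ is arbitrary,
\be
u_\Psi(\omega)=\int_{-\infty}^0\e^{\im\omega t}\,\ud\mu_\Psi(t)\quad\text{a.e.}
\ee
Thus $u_\Psi$ is the boundary value of a bounded analytic function in the lower half-plane.

Letting $\Psi$ run over a countable dense set, we get $\|X_m(\omega,\cdot)\|\le2\Lambda$ a.e. Hence $X_m/(\omega_1-\im)$ is square integrable with respect to $\ud\omega_1\prod_{j\ge2}w(\omega_j)\ud\omega_j$. Its scalar product with every $\Psi$ lies in the Hardy space $\mathsf{H}^2$ of the lower half-plane, so it belongs to $\mathsf{H}^2\otimes\hh^{\otimes(m-1)}$. Since $w>0$ a.e., it is an $\mathsf{H}^2$ function of $\omega_1$ for a.e. $(\omega_2,\dots,\omega_m)$.

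A function in $\mathsf{H}^2$ is either zero or nonzero a.e.~\cite{Duren}. So the indicator of the set $\{X_m\ne0\}$ does not depend on $\omega_1$, up to a null set. By symmetry it does not depend on any of the variables. We conclude that \emph{either $X_m=0$, or $X_m\neq0$ a.e. in $\mathbb{R}^m$}.

\subsection{Some nonlinear kernel is not zero}

Suppose that $X_m=0$ for all $m\ge2$. By \Eqref{real}, the operator $X'=X_0+a^\dagger(X_1)+a(X_1)$ is self-adjoint and affiliated with $\cM$, and $X'\Omega=X\Omega$. Then $X'A\Omega=XA\Omega$ for all $A$ in the commutant of $\cM$. These vectors are dense and $X'$ is closed, so $X'=X$.

A nonzero field operator is unbounded, whence $X_1=0$ and $X$ is a constant. By \Eqref{Langevin}, $Q(0)$ then differs from $Q_0(0)$ by a constant, so its spectrum is the whole real axis. Thus the function $F$ is constant. Since $V$ is bounded, $V$ is constant too, contrary to (C).

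\subsection{Planck distribution}

We have found an $m\ge2$ for which $X_m\ne0$ a.e. If $\Sigma=0$, \Eqref{selection} becomes
\be
k(\omega_1+\dots+\omega_m)=k(\omega_1)+\dots+k(\omega_m)\quad\text{a.e.}
\label{Cauchy}
\ee
This is the equation for a collision invariant in Boltzmann's theory. By Fubini's theorem we can fix $\omega_3,\dots,\omega_m$ so that it holds for a.e. $(\omega_1,\omega_2)$. Then
\be
\tilde k(\omega)=k\Big(\omega-\sum_{j\ge3}\omega_j\Big)+\sum_{j\ge3}k(\omega_j)
\ee
satisfies $\tilde k(\omega+\omega')=\tilde k(\omega)+\tilde k(\omega')$ a.e.

A function that is additive a.e. coincides a.e. with an additive function~\cite{Jurkat,deBruijn}, and a measurable additive function is linear. Hence $k$ is affine a.e. It is also odd, and positive for $\omega>0$. So $k=\omega/T$ for a constant $T>0$, and this is how the temperature enters the theory. Restoring the units in \Eqref{defn}, we arrive at the Nyquist theorem
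\be
(\cE^2)_f=2R(\omega)\hbar\omega\coth\frac{\hbar\omega}{2k_\mathrm{B}T}\quad\text{a.e.},
\label{Nyquist}
\ee
which reduces to $4Rk_\mathrm{B}T$ for $\hbar\omega\ll k_\mathrm{B}T$.

\subsection{Test at weak anharmonicity}

Let $V=\epsilon v$. Then $X=\epsilon v'(Q_0(0))+O(\epsilon^2)$ in norm. The leading kernels are the constants $\epsilon v_{m+1}/\sqrt{m!}$, where $v_N$ is the Gaussian average of the $N$th derivative of $v$, understood as a distribution if necessary. Insert them in \Eqref{Sigma}, symmetrize over the $N=m+1$ frequencies, and reverse all their signs. With $\kappa=\sum_{j=1}^Nk(\omega_j)$ we find
\begin{align}
\Sigma={}&\pi\epsilon^2\sum_{N\ge3}\frac{v_N^2}{N!}\int\kappa\,(1-\e^{-\kappa})\nn\\
&\times\delta\Big(\sum_j\omega_j\Big)\prod_jw(\omega_j)\,\ud\omega_j+O(\epsilon^3).
\end{align}
This is Boltzmann's form of the $H$-theorem: every term is non-negative and vanishes when $k$ is linear.

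\section{Response of the anharmonic circuit. FDT and time reversal}
\label{Sec:FDT}

By \Eqref{Langevin}, $Q(0)\Omega=e_0-\overline{\alpha}(H)X\Omega$. Its one-particle part is $q_1=1-\overline\alpha X_1$.

A weak classical voltage adds a function of time to $Q_0$, as in \Eqref{displace}. To first order it changes $\langle Q(0)\rangle$ by $2\epsilon\Re(\psi,q_1)$. So the component $\e^{\im\omega t}$ of the added function is multiplied by $q_1(\omega)$, and the susceptibility of the anharmonic circuit is
\be
\chi(\omega)=\alpha(\omega)q_1(-\omega)=\alpha-\alpha^2\overline{X_1}.
\label{chi}
\ee
The spectral density of the charge fluctuations is
\be
w_Q=\left[1-2\Re(\overline\alpha X_1)\right]w+|\alpha|^2s ,
\ee
where the bracket is even in $\omega$. From \Eqref{optical},
\begin{align}
&\pi[w_Q(\omega)-w_Q(-\omega)]\nn\\
&\quad=\alpha''[1-2\Re(\overline\alpha X_1)]+|\alpha|^2\Im X_1=\chi''(\omega).
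\end{align}
In the combination $(n+1)w_Q(-\omega)-nw_Q(\omega)$ the term proportional to $w$ cancels. Using \Eqref{power} and $(Q^2)_f=2\pi[w_Q(\omega)+w_Q(-\omega)]$, we obtain
\be
(Q^2)_f-2(2n+1)\chi''=\frac{|\alpha|^2}{\omega\alpha''}P=\frac{P(\omega)}{\omega^2R(\omega)} .
\label{HS}
\ee
This is the frequency-resolved Harada-Sasa relation~\cite{HS,Saito}, here for arbitrary $n$. Detailed balance makes its right side vanish and, by \Eqref{Nyquist}, also fixes $2n+1=\coth(\omega/2T)$.

Detailed balance can also be understood as reversibility. Let $\Theta_0$ be complex conjugation of the Fock kernels, so that $\Theta_0Q_0(t)\Theta_0=Q_0(-t)$. If $\Sigma=0$, the antiunitary operator $\Theta=S\Theta_0$ fixes $\Omega$ and maps $Q_0(-t)$ to $Q_\out(t)$. Then $\Theta Q(-t)\Theta^{-1}$ solves \Eqref{advanced}, and uniqueness gives
\be
\Theta Q(-t)\Theta^{-1}=Q(t),\qquad\Theta\Omega=\Omega .
\label{TR}
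\ee
Conversely, suppose that some antiunitary $\Theta$ satisfies \Eqref{TR}. Comparing Eqs.~(\ref{Langevin}) and (\ref{advanced}) gives $\Theta Q_0(-t)\Theta^{-1}=Q_\out(t)$. Hence $w_\out=w$ and $P=0$.

\section{An arbitrary degree of freedom}
\label{Sec:General}

The proofs use the circuit only through $\alpha$. We can therefore replace the charge by any coordinate $x$ with linear susceptibility $\alpha$, subject to an additional potential $V(x)$. The power is defined as before by $P=\omega(n_\out-n)$. The results combine as follows.

\medskip
\noindent\textbf{Theorem.} \emph{Let the noise be stationary and Gaussian, let \textup{(A)}, \textup{(B)} and \textup{(C)} hold, and let $x(t)$ be the stationary solution of \Eqref{Langevin}. Then $\Sigma\ge0$, the bound \textup{(\ref{Htheorem})} holds, and the following statements are equivalent.}
\begin{enumerate}
\item[(i)] \emph{Detailed balance: $P(\omega)=0$ for a.e. $\omega>0$.}
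\item[(ii)] \emph{The entropy production $\Sigma$ is zero.}
\item[(iii)] \emph{The motion is invariant under time reversal, in the sense of \Eqref{TR}.}
\item[(iv)] \emph{The oscillator has the same ratio of fluctuation to dissipation as the noise: $(x^2)_f=2(2n+1)\chi''$ a.e.}
\item[(v)] \emph{There is a $T>0$ such that $n(\omega)=1/(\e^{\omega/T}-1)$ a.e.}
\end{enumerate}
\emph{When they hold, the Callen-Welton formula is valid with the exact susceptibility $\chi$ of the anharmonic oscillator. In ordinary units,}
\be
(\delta x)^2=\frac{\hbar}{\pi}\int_0^\infty\chi''(\omega)\coth\frac{\hbar\omega}{2k_\mathrm{B}T}\,\ud\omega .
\ee

Indeed, (i) implies (ii) by \Eqref{Sigma}, (ii) implies (v) by Sec.~\ref{Sec:Nyquist}, and (v) implies (i) by Sec.~\ref{Sec:Balance}. Section~\ref{Sec:FDT} shows that (ii) implies (iii), that (iii) implies (i), and that (i) is equivalent to (iv). The last formula is the integral of (iv).

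\section{Discussion and conclusion}

In Ref.~\cite{MDV} the thermal energy of an oscillator is supplied, and the noise is read off at the resonance frequency in the limit $\mathcal{Q}\to\infty$. Here no thermal quantity is supplied. Equality of the incoming and outgoing spectra for one circuit gives the existence of a temperature, the Planck distribution, and both fluctuation theorems. Equivalently, every admissible non-thermal spectrum produces entropy at a strictly positive rate for every admissible potential. There are no exceptional potentials or coupling constants, because causality does not allow a nonzero conversion amplitude to vanish on a set of positive measure.

Anharmonicity is necessary: for constant $V$ we have $Q_\out=Q_0$, and statements (i)--(iv) hold for every $n$. The Gaussian character of the noise and the linearity of the dissipation are assumptions, and the requirement $n>0$ leaves out zero temperature. Condition (C) excludes polynomial potentials and hysteretic circuits, and at high $\mathcal{Q}$ it limits the anharmonicity to order $1/\mathcal{Q}$. A restriction of the same type is present in the theory of return to equilibrium~\cite{MB}. We have not proved the theorem beyond it.

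\end{document}
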